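\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\QQ{\mathcal Q}
\def\ee{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Positive sums of Legendre symbols]{On positive sums of Legendre symbols and random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are a constant $c>0$ and infinitely many primes $q$ such that $\sum_{n\le x}(\frac nq)$ is positive for every $x$ in $[1,q^c]$ and every $x$ in $[q^{1-c},q-q^{1-c}]$. In particular, all but $O(q^{1-c})$ of the partial sums in a period are positive. The proof compares Legendre symbols with a random multiplicative function whose bias increases from scale to scale.
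\end{abstract}
\maketitle

\section{Introduction}
Tur\'an's approach to the Riemann hypothesis rests on the fact that a Dirichlet series with positive truncations cannot vanish on the real axis. Angelo and Xu \cite{AX} showed that for the random completely multiplicative function $f$, whose values at primes are independent uniform signs, all truncations of $\sum f(n)/n$ are positive with probability extremely close to $1$. See Klurman and Mangerel \cite{KM} for later work on a single truncation.

The function $f$ models the Legendre symbol $\chi_q=(\frac{\cdot}{q})$ to a random prime modulus. Here the strongest positivity one can ask for is that of the unweighted sums
$$S_q(x)=\sum_{n\le x}\chi_q(n),$$
since by partial summation it passes to every weight $n^{-\sigma}$ with $\sigma>0$. Whether infinitely many primitive quadratic characters have only nonnegative partial sums is an open question, recorded in \cite{AX2}. Such characters are rare, by work of Baker and Montgomery \cite{BM} and Kalmynin \cite{Kal}. An upper bound $(\log X)^{-c}$ for their proportion up to $X$, due to Angelo, Soundararajan and Xu, is announced in \cite{AX2}.

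The known way to produce positivity is to prescribe the value $1$ at small primes. Kucheriaviy \cite{Kuch} proved that setting $f(p)=1$ for $p\le(\log x)^{2+o(1)}$ keeps the partial sums of $f$ nonnegative up to $x$ with high probability, and the exponent $2$ cannot be lowered \cite{AX2}. Congruence conditions on $q$ prescribe $\chi_q(p)$ only for $p\ll\log q$, so this mechanism stops at $x=\exp((\log q)^{1/2+o(1)})$. We reach a fixed power of $q$. We also obtain a power saving for the proportion of nonpositive sums in a period, a statistic first studied by Montgomery \cite{Mont}.

\begin{theorem}\label{thm: main}
There is an absolute constant $c>0$ with the following property. For arbitrarily large $X$, at least $\pi(X)\exp(-(\log\log X)^{500})$ primes $q\equiv3\pmod4$ in $(X,2X]$ satisfy $S_q(x)>0$ for every integer $x$ with
$$1\le x\le q^c\qquad\text{or}\qquad q^{1-c}\le x\le q-q^{1-c}.$$
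\end{theorem}

This has consequences for sums of Tur\'an's type and for Fekete polynomials.

\begin{theorem}\label{thm: turan}
Let $\ee>0$. Infinitely many of the primes in Theorem~\ref{thm: main} also satisfy
$$\sum_{n\le x}\frac{\chi_q(n)}{n^\sigma}\ge\frac12\qquad\text{for all $x\ge1$ and all $\sigma\ge\tfrac12+\ee$},$$
and for these primes $\sum_{n<q}\chi_q(n)z^n$ has no zero in $(0,1-q^{-c/2})$.
\end{theorem}

For comparison, the zero-free intervals constructed by Klurman, Lamzouri and Munsch \cite{KLM} end at a distance from $1$ that is a negative power of the logarithm of the conductor.

\begin{remark}
We do not settle the question in \cite{AX2}. Since $S_q(q-1-x)=S_q(x)$ when $q\equiv 3\pmod 4$, what is missing is the range $q^c<x<q^{1-c}$. See Section~\ref{sec: parameters}.
\end{remark}

\subsection*{Notation}
The letters $p$ and $q$ denote primes, and $e(\beta)=e^{2\pi i\beta}$. An integer is \emph{smooth} if all its prime factors are at most $y$, and \emph{rough} if none is. We write $\Psi(x,y)$ for the number of smooth integers up to $x$, and $\zeta_y(s)=\prod_{p\le y}(1-p^{-s})^{-1}$. Throughout, $K$ is a large absolute constant which is chosen last, and $X$ is large in terms of $K$. Implied constants do not depend on $K$.

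\section{Short and long sums: Proof of Theorem~\ref{thm: main}}
We weight the primes $q$ by the square of a Dirichlet polynomial, as in Soundararajan's resonance method \cite{Sound}. Under this weight $\chi_q(p)$ behaves like a random sign with mean about $2\kappa/\sqrt p$. We then evaluate the partial sums by the saddle point method of Hildebrand and Tenenbaum \cite{HT}. The main term is a random Euler product, which we remove by a mollifier adapted to $x$. A sign change while $\log x$ doubles then has probability $O(\kappa^{-1/2})$. There are about $\log\log X$ such scales, so a constant $\kappa$ is not enough. We let $\kappa$ grow as the primes get smaller. This makes the probabilities summable while keeping the resonator short.

Put
$$N=X^{1/K^4},\qquad\LL=\log N,\qquad y=(\log\LL)^{500},\qquad\kappa(v)=K\log^4(e\LL/v),$$
so that $K\le\kappa(v)\le y^{1/100}$ for $1\le v\le\LL$. Let $\QQ$ be the set of primes $q\equiv3\pmod4$ in $(X,2X]$ with $\chi_q(p)=1$ for all $p\le y$. From now on $f$ is conditioned on $f(p)=1$ for $p\le y$. Any function of $f$ defined below may also be evaluated at $f=\chi_q$ with $q\in\QQ$. Define
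$$r_p=\frac{\kappa(\log p)}{\sqrt p},\qquad R=\prod_{y<p\le N}(1+r_pf(p)),\qquad\NN=\E R^2=\prod_{y<p\le N}(1+r_p^2).$$
Set $b_p=1$ for $p\le y$ and $b_p=2r_p/(1+r_p^2)$ for $y<p\le N$. In the latter range $r_p\le b_p\le2r_p\le2p^{-0.49}$.

Fix a function $0\le P\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$, such that
$$P(u)=\int\widehat P(\xi)e^{-iu\xi}\,d\xi,\qquad\widehat P(\xi)\ll e^{-\sqrt{|\xi|}}.$$
Any Gevrey cutoff of order less than $2$ will do. For a finite sum $D=\sum a_nf(n)$, write $D^\tau=\sum a_nf(n)n^{-i\tau}$ and
\begin{equation}\label{eqn: flat}
D^\flat=\sum_na_nf(n)P\Big(\frac{\log n}{K^3\LL}\Big)=\int\widehat P(\xi)D^{\tau}\,d\xi,\qquad\tau=\frac{\xi}{K^3\LL}.
\end{equation}
The sum $D^\flat$ is supported on $n\le X^{1/K}$. Let $\mu$ be the probability measure on $\QQ$ that gives $q$ a mass proportional to $R^\flat(\chi_q)^2$.

We avoid exceptional zeros by a device of Maier \cite{Maier}. By Page's theorem there is $c_1>0$ such that the primitive real characters of conductor at most $Z$ have, between them, at most one real zero exceeding $1-c_1/\log Z$. Call $X$ \emph{admissible} if for $Z=\exp(\sqrt{\log X})$ they have none exceeding $1-c_1/(2\log Z)$. If a zero $\beta$ violates this, increase $Z$ until $\beta=1-c_1/(2\log Z)$, and Page's theorem shows that the new $X$ is admissible. So there are arbitrarily large admissible $X$, and we work only with these.

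Finally, let $\phi(v)=(1-\cos2\pi v)/v$, let $x_1=\exp(y^{1/40})$, and define
$$S(x)=\sum_{n\le x}f(n),\qquad\overline S(x)=\int_x^{x+1}S(u)\,du,\qquad T(x)=\sum_{n\le N}f(n)\phi(n/x).$$
The functions $\overline S$ and $T$ are continuous, and $\overline S=S$ at integers. The sum $T$ comes from P\'olya's Fourier expansion of $S_q$. Theorem~\ref{thm: main} follows from four propositions.

\begin{proposition}\label{prop: count}
Every subset of $\QQ$ of $\mu$-measure at least $\frac12$ has at least $2\pi(X)e^{-y}$ elements.
\end{proposition}

\begin{proposition}\label{prop: small}
With $\mu$-probability $1-o(1)$, we have $S(x)>0$ and $T(x)\ge1/y$ for all $2\le x\le x_1$.
\end{proposition}

\begin{proposition}\label{prop: large}
With $\mu$-probability $1-O(K^{-1/2})$, we have $\overline S(x)\ne0$ and $|T(x)|\ge N^{-1/100}$ for all $x_1/2\le x\le N^{1/100}$.
\end{proposition}

\begin{proposition}\label{prop: tail}
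There is $\delta=\delta(K)>0$ such that all but $O(X^{1-\delta})$ primes $q\in(X,2X]$ satisfy
$$\sup_{\beta\in\mathbb R}\Big|\sum_{N<n\le q}\frac{\chi_q(n)e(n\beta)}n\Big|\ll N^{-1/10}.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For $K$ large, the conclusions of Propositions~\ref{prop: small} and~\ref{prop: large} hold together with $\mu$-probability at least $\frac12$. By Proposition~\ref{prop: count}, at least $\pi(X)e^{-y}$ primes satisfy these and the conclusion of Proposition~\ref{prop: tail}. Fix such a prime $q$.

By continuity, $\overline S$ and $T$ stay positive up to $N^{1/100}$. Thus $S_q(x)>0$ for all integers $1\le x\le N^{1/100}$. For real $2\le x\le N^{1/100}$, P\'olya's expansion \cite[Section 9.4]{MV} gives
\begin{align*}
S_q(q/x)&=\frac{\sqrt q}{\pi}\sum_{n\le q}\chi_q(n)\frac{1-\cos(2\pi n/x)}n+O(\log q)\\
&=\frac{\sqrt q}{\pi}\Big(\frac{T(x)}x+O(N^{-1/10})\Big).
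\end{align*}
This is positive because $T(x)/x\ge N^{-1/50}$. The symmetry $S_q(q-1-u)=S_q(u)$ completes the proof, with $c=1/(200K^4)$.
\end{proof}

\subsection{From the random function to Legendre symbols}
Call $D=\sum a_nf(n)$ \emph{short} if it is supported on $n\le X^{1/20}$. Put $H=2^{-\pi(y)}X/\log X$.

\begin{lemma}\label{lem: sieve}
For short $D$ we have $\sum_{q\in\QQ}|D(\chi_q)|^2\ll H\,\E|D|^2$.
\end{lemma}

\begin{proof}
Multiply $D$ by $\prod_{p\le y}\frac{1+f(p)}2$ and use only the relations $f(p)^2=1$. The result is a sum $\sum a_mf(m)$ over squarefree $m\le X^{1/10}$, with $\sum|a_m|^2=2^{-\pi(y)}\E|D|^2$. Let $\lambda_e$ be Selberg's sieve weights, supported on odd $e\le X^{1/10}$. The left side of the lemma is at most
$$\sum_{\substack{d\le2X\\d\text{ odd}}}\Big(\sum_{e\mid d}\lambda_e\Big)^2\Big|\sum_ma_m\Big(\frac md\Big)\Big|^2.$$
The terms $m=m'$ contribute $\ll(X/\log X)\sum|a_m|^2$. For $m\ne m'$, the symbol $(\frac{mm'}d)$ is a nonprincipal character modulo $4mm'$. As $|\lambda_e|\le1$, the P\'olya--Vinogradov inequality bounds these terms by
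\[
\ll X^{3/10}(\log X)\Big(\sum|a_m|\Big)^2\le X^{2/5}(\log X)\sum|a_m|^2.\qedhere
\]
\end{proof}

We need a lower bound for one polynomial only. Similar averages over prime moduli appear in \cite{BP}.

\begin{lemma}\label{lem: lower}
We have $\sum_{q\in\QQ}R^\flat(\chi_q)^2\gg H\NN$.
\end{lemma}

\begin{proof}
Write $(R^\flat)^2\prod_{p\le y}(1+f(p))=\sum c_mf(m)$, over squarefree $m\le X^{1/10}$. Comparing coefficients with $R^2=\NN\prod_{y<p\le N}(1+b_pf(p))$ gives
$$0\le c_m\le\NN\prod_{p\mid m}b_p\le\NN e^ym^{-1/3}.$$
The squares of the coefficients of $R$, divided by $\NN$, form a probability distribution on integers $n$. The mean of $\log n$ is at most $\sum r_p^2\log p\ll K^2\LL$. Markov's inequality therefore gives $c_1\ge\NN/2$.

Now sum over primes $q\equiv3\pmod4$ in $(X,2X]$ with weight $\log q$. The term $m=1$ contributes $\gg\NN X$. For $m>1$ we must estimate $\sum(\frac{\pm m}q)\log q$ over all primes in $(X,2X]$. Since $X$ is admissible, this is $\ll X\exp(-2c_2\sqrt{\log X})$ for $m\le Z_1=\exp(c_2\sqrt{\log X})$, with some $c_2>0$ \cite[Chapter 20]{Dav}. For larger $m$ we use Vaughan's bound \cite[Chapter 28]{Dav}
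$$\sum_{k\le X^{1/6}}\ \sum_{\substack{\chi\bmod k\\\text{primitive}}}\max_{u\le2X}\Big|\sum_{n\le u}\Lambda(n)\chi(n)\Big|\ll X\log^4X.$$
Prime powers are negligible. So the terms $m>1$ contribute $\ll\NN e^yZ_1^{-1/3}X\log^4X=o(\NN X)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: count}]
By positivity of the coefficients,
$$\E(R^\flat)^4\le\E R^4=\NN^2\prod_{y<p\le N}(1+b_p^2)\le\NN^2\exp(O(K^2\log^9\LL)).$$
By Cauchy--Schwarz and the two lemmas, a set of measure at least $\frac12$ has $\gg H\exp(-O(K^2\log^9\LL))$ elements. This exceeds $2\pi(X)e^{-y}$.
\end{proof}

Let $\E_\tau$ be expectation with density $|R^\tau|^2/\NN$, and let $\|\cdot\|_\tau$ be the corresponding $L^2$ norm. Under $\E_\tau$ the signs $f(p)$ with $y<p\le N$ are independent, with means $b_p\cos(\tau\log p)$. Put
$$G(s)=\prod_{y<p\le N}\Big(1-\frac{f(p)}{p^s}\Big)^{-1},\qquad F(s)=\zeta_y(s)G(s).$$

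\begin{lemma}\label{lem: moments}
Let $D=\sum_{n\le N}a_nf(n)$ with $|a_n|\le n^{-\sigma}$ and $\sigma>0$. For integers $1\le\ell\le100$,
$$\int|D|^{2\ell}\,d\mu\ll\E_0F(\sigma)^{2\ell}.$$
If $D$ is supported on rough integers, $F$ may be replaced by $G$.
\end{lemma}

\begin{proof}
The polynomial $R^\flat D^\ell$ is short, so the left side is $\ll\NN^{-1}\E(R^\flat)^2|D|^{2\ell}$. As $\E f(n)\ge0$ for all $n$, we may replace each coefficient by an upper bound for its absolute value.
\end{proof}

The next lemma controls a supremum. The functions $J_\omega$ in it need not be short, which allows us to work with complete Euler products.

\begin{lemma}\label{lem: maximal}
Let $(E_x)$ be a family of short polynomials. Suppose that for every $f$
$$E_x=\int c_x(\omega)J_\omega\,d\omega,$$
where the numbers $c_x(\omega)\ll1$ do not depend on $f$. Put $I=\int(\E|J_\omega|^2)^{1/2}d\omega$. Then
$$\mu\Big(\sup_x|E_x|>\tfrac14|R^\flat|\Big)\ll I^2/\NN.$$
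\end{lemma}

\begin{proof}
We may assume that the family is finite and that $0<I<\infty$. Let $j(\omega)=(\E|J_\omega|^2)^{1/2}$, and work in $L^2(j\,d\omega)$, where $E_x=\langle J/j,\overline{c_x}\rangle$. Take an orthonormal basis $(e_i)$ of the span of the $\overline{c_x}$. Each $V_i=\langle J/j,e_i\rangle$ is a fixed linear combination of the $E_x$, so it is short. Cauchy--Schwarz gives $|E_x|^2\ll I\sum_i|V_i|^2$ for all $x$ and $f$. Bessel's inequality gives $\E\sum_i|V_i|^2\le I$. By Lemma~\ref{lem: sieve},
$$\sum_{q\in\QQ}\sup_x|E_x(\chi_q)|^2\ll HI^2,$$
and Lemma~\ref{lem: lower} finishes the proof.
\end{proof}

\subsection{Small values of $x$}
Here the smooth integers dominate, as in \cite{Kuch}.

\begin{proof}[Proof of Proposition~\ref{prop: small}]
We first show that with $\mu$-probability $1-o(1)$,
\begin{equation}\label{eqn: rough}
\Big|\sum_{\substack{1<a\le z\\a\text{ rough}}}f(a)e(a\beta)\Big|\le z^{0.9}\qquad(z\le N,\ \beta\in\mathbb R).
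\end{equation}
The sum is empty for $z\le y$. Since $b_p\le2p^{-0.49}$, we have $\E_0G(0.6)^{20}\ll1$. By Lemma~\ref{lem: moments}, for fixed $z$ and $\beta$ the sum exceeds $z^{0.9}/2$ in size with probability $O(z^{-6})$. A union bound over integers $z>y$ and $\beta\in z^{-2}\mathbb Z/\mathbb Z$ proves \eqref{eqn: rough}.

Next, for each $2\le x\le x_1$ there is $\alpha\in[0.97,1]$ with
\begin{equation}\label{eqn: smooth}
x^\alpha\zeta_y(\alpha)\ll y^{0.015}\,\Psi(x/2,y).
\end{equation}
For $x\le2y$ take $\alpha=1$. Otherwise we use the following consequence of \cite[Theorems 1 and 2]{HT}. If $y\le u\le e^{\sqrt y}$ and $\alpha'$ solves $\sum_{p\le y}\log p/(p^{\alpha'}-1)=\log u$, then
$$\Psi(u,y)\gg\frac{u^{\alpha'}\zeta_y(\alpha')}{\sqrt{\log u\log y}}.$$
For $u=x/2$ we have $\log u\le y^{0.025}$, so $\alpha'\ge0.97$, and $\alpha=\min(\alpha',1)$ works.

Assume \eqref{eqn: rough}, and factor $n=ma$ with $m$ smooth and $a$ rough. Then
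$$|S(x)-\Psi(x,y)|\le\sum_{\substack{m\le x/y\\m\text{ smooth}}}\Big(\frac xm\Big)^{0.9}\le y^{-0.07}x^\alpha\zeta_y(\alpha),$$
so $S(x)>0$ by \eqref{eqn: smooth}.

In $T(x)$ the terms with $a=1$ are nonnegative, and those with $x/4<m\le x/2$ are $\gg1$. Every smooth $m\le x/2$ can be moved into this interval by a power of $2$. Hence these terms contribute
$$\gg\Psi(x/2,y)/\log x\gg y^{-0.04}x^\alpha\zeta_y(\alpha).$$
For $\beta>0$ and $z\le N$, partial summation in \eqref{eqn: rough}, split at $a=1/\beta$, gives
$$\sum_{\substack{1<a\le z\\a\text{ rough}}}f(a)\frac{1-\cos2\pi a\beta}a\ll\min(y^{-0.1},\beta^{0.1})\le y^{-0.07}\beta^{1-\alpha}.$$
Take $\beta=m/x$, multiply by $x/m$ and sum over smooth $m$. The terms with $a>1$ contribute $O(y^{-0.07}x^\alpha\zeta_y(\alpha))$. Thus $T(x)\gg y^{-0.04}$.
\end{proof}

\subsection{Large values of $x$}
We now prove Proposition~\ref{prop: large}. Fix $1/\LL\le\ee\le12/25$ and put
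$$\sigma=\tfrac12+\ee,\qquad\kappa=\kappa(1/\ee),\qquad\lambda=\max(\log y,1/\ee),\qquad W=y\lambda.$$
Note that $y^{1-\sigma}\ge y^{1/50}\ge\kappa^2$ and $W\le\LL^2$. Since $\kappa(v)\le\kappa(1+\log^+\frac1{\ee v})^4$, we have
\begin{equation}\label{eqn: prime sum}
\sum_{y<p\le N}\frac{b_p(\log p)^k}{p^\sigma}\ll\kappa\ee^{-k}\qquad(k=\tfrac12,1,2,3).
\end{equation}
Let $\Phi(s)=\E_0\log F(s)$, a Dirichlet series with nonnegative coefficients, and let $\Phi_k=(-1)^k\Phi^{(k)}(\sigma)$. Then
\begin{equation}\label{eqn: cumulants}
\Phi_1\ll y^{1-\sigma}+\frac\kappa\ee,\qquad\Phi_2\asymp y^{1-\sigma}\log y+\frac\kappa{\ee^2},\qquad\Phi_3\ll\lambda\Phi_2.
\end{equation}
The upper bounds follow from \eqref{eqn: prime sum} and the prime number theorem. For the lower bound use the primes up to $y$ and, if $1/\ee\ge2\log y$, those with $1/(2\ee)<\log p\le1/\ee$. If $1/\ee<2\log y$, the first term dominates the second. It follows that $1\le\Phi_2\le W^2$, and that $h=\lambda/\sqrt{\Phi_2}$ satisfies
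\begin{equation}\label{eqn: h}
h\le\ee\lambda h\ll\kappa^{-1/2}\le K^{-1/2}.
\end{equation}

The first lemma shows that the Euler product decays away from the real axis. For a constant $B\ge1$ put
$$\mathcal S(t)=\sum_{p\le N}\frac{b_p(1-\cos(t\log p))}{p^\sigma},\qquad\rho(t)=\min\Big(1,\frac{W^B}{|t|},\frac{W^BN}{t^2}\Big).$$

\begin{lemma}\label{lem: decay}
Fix $0<c_0\le1$ and $B$. If $K$ is large enough, then
$$\int_{|t|\ge c_0/\lambda}e^{-\mathcal S(t)/2}\rho(t)\,dt\ll\frac\lambda{\Phi_2}.$$
\end{lemma}

\begin{proof}
Let $A=4B+100$, and note that $\lambda/\Phi_2\ge W^{-2}$. There are three ranges.

Suppose $c_0/\lambda\le|t|\le1/\log y$. The primes up to $y$ contribute $\gg t^2y^{1-\sigma}\log y$ to $\mathcal S(t)$. If $\lambda\ge4\log y$, the primes with $\log y<\log p\le\lambda$ contribute
$$\gg\kappa\Big(\int_{\log y}^\lambda\frac{1-\cos tv}v\,dv+o(1)\Big)\gg\kappa\log(2+|t|\lambda).$$
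If $\lambda<4\log y$, the primes up to $y$ already contribute this much. So $\mathcal S(t)\gg h^{-2}+K\log(2+|t|\lambda)$, and this range gives $O(h^2/\lambda)=O(\lambda/\Phi_2)$.

Suppose $1/\log y\le|t|\le W^A$. We claim that $\mathcal S(t)\gg K\log W$, so that this range gives $O(W^{-2})$. If $\lambda>y$, the classical zero-free region for $\zeta$ shows that $\sum\cos(t\log p)/p=O(1)$ over $\sqrt\lambda\le\log p\le\lambda$, and these primes prove the claim. If $\lambda\le y$, then $|t|\le y^{2A}$, and the Vinogradov--Korobov region gives
$$\sum_{y/2<p\le y}p^{it}\log p=\int_{y/2}^yu^{it}\,du+O\Big(\frac y{\log^3y}\Big).$$
As $\int_{y/2}^y(1-\cos(t\log u))\,du\gg y/\log^2y$, we get $\mathcal S(t)\gg y^{1-\sigma}/\log^3y$, which is more than was claimed.

Finally suppose $Y\le|t|\le2Y$ with $Y\ge W^A$. Let $m=\pi(y)-\pi(y/2)$ and $k=\lfloor\min(\log Y/\log y,\sqrt y)\rfloor$. The mean value theorem for Dirichlet polynomials gives
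$$\int_Y^{2Y}\Big|\sum_{y/2<p\le y}p^{it}\Big|^{2k}dt\ll Yk!\,m^k.$$
So the sum exceeds $m/2$ in size only on a proportion $\ll(4k/m)^k\ll Y^{-1/4}+e^{-\sqrt y}$ of the range. Elsewhere $\mathcal S(t)\ge2y^{1/60}$. Summing over dyadic $Y$ gives
\[
\ll W^{B-A/4}+W^B\LL\exp(-y^{1/60})\ll W^{-2}.\qedhere
\]
\end{proof}

We next compare a ratio of Euler products with a Gaussian. For real $t$ and $\tau$ put
$$F_\tau=\zeta_y(\sigma)G(\sigma+i\tau),\qquad Z=\frac{F(\sigma+it)}{F_\tau},\qquad\gamma(t)=e^{-it\Phi_1-t^2\Phi_2/2},$$
and $\Delta=\kappa\sqrt{|\tau|/\ee}$.

\begin{lemma}\label{lem: gaussian}
For fixed $B$ and large $K$,
\begin{equation}\label{eqn: gaussian}
\int\|Z-\gamma(t)\|_\tau\,\rho(t)\,dt\ll\frac{(h+\Delta)e^{O(\Delta)}}{\sqrt{\Phi_2}}.
\end{equation}
There is also an absolute constant $C\ge1$, independent of $B$ and $K$, such that
\begin{equation}\label{eqn: euler moments}
\E_\tau|F_\tau|^u\ll\lambda^Ce^{u\Phi(\sigma)+O(\Delta)}\qquad(|u|\le200).
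\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn: prime sum} with $k=\frac12$,
$$\sum_{y<p\le N}b_pp^{-\sigma}\min(1,|\tau|\log p)\ll\Delta.$$
This bounds both the effect of replacing $\E_\tau$ by $\E_0$ and that of replacing $F_\tau$ by $F(\sigma)$. Hence
$$\E_\tau\log F_\tau=\Phi(\sigma)+O(\Delta),\qquad\E_\tau\log Z=\Phi(\sigma+it)-\Phi(\sigma)+O(\Delta).$$
Since $\sum_pp^{-2\sigma}\ll\log\lambda$, Hoeffding's lemma gives \eqref{eqn: euler moments}.

The centred variable $\Xi=\log Z-\E_\tau\log Z$ equals $\sum_{y<p\le N}(f(p)-\E_\tau f(p))w_p$, where
$$w_p=\operatorname{artanh}(p^{-\sigma-it})-\operatorname{artanh}(p^{-\sigma-i\tau})\ll p^{-\sigma}|p^{-it}-p^{-i\tau}|.$$
As $b_p\ge Kp^{-\sigma}$ for these primes,
$$\mathcal V:=\sum|w_p|^2\ll\min\Big(\frac{\mathcal S(t)}K,t^2\lambda^2\Big)+\min(\Delta,\Delta^2).$$
Hoeffding's lemma and H\"older's inequality give $\|e^\Xi\|_\tau\le e^{\mathcal V}$ and $\|e^\Xi-1\|_\tau\ll\sqrt{\mathcal V}e^{2\mathcal V}$. Also $\operatorname{Re}\Phi(\sigma+it)-\Phi(\sigma)\le-\mathcal S(t)$. Thus for every $t$,
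$$\|Z\|_\tau\le e^{-\mathcal S(t)/2+O(\Delta)}.$$
By \eqref{eqn: cumulants},
$$\E_\tau\log Z=-it\Phi_1-\tfrac12t^2\Phi_2+O(|t|^3\lambda\Phi_2+\Delta).$$
Choose the absolute constant $c_0$ so that the cubic error is at most $t^2\Phi_2/8$ for $|t|\le c_0/\lambda$. By \eqref{eqn: h} we also have $2\mathcal V\le t^2\Phi_2/8+O(\Delta)$. So for such $t$,
$$\|Z-\gamma(t)\|_\tau\ll(|t|^3\lambda\Phi_2+|t|\lambda+\Delta)\,e^{-t^2\Phi_2/4+O(\Delta)},$$
and the integral of this is acceptable. For $|t|>c_0/\lambda$ we bound $Z$ by Lemma~\ref{lem: decay} and integrate $|\gamma|$ directly. Both give $\ll e^{O(\Delta)}\lambda/\Phi_2$, and $\lambda/\Phi_2=h/\sqrt{\Phi_2}$.
\end{proof}

We can now exclude zeros in the window
$$\mathcal I(\ee)=\{2\le x\le N^{1/100}:\ \Phi_1-\sqrt{\Phi_2}\le\log x\le\Phi_1\}.$$

\begin{lemma}\label{lem: window}
Outside a set of $\mu$-measure $O\big(1/(\ee\sqrt{\kappa\Phi_2})\big)$, we have $\overline S(x)\ne0$ and $|T(x)|\ge N^{-1/100}$ for all $x\in\mathcal I(\ee)$.
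\end{lemma}

\begin{proof}
Take $B=200(C+5)$ and $V=W^B$. Fix a smooth function $0\le\eta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $k_x$ be either of the kernels
$$k_x(u)=\min(1,\max(x+1-u,0)),\qquad k_x(u)=\phi(u/x)\,\eta(u/xV),$$
and put $D_x=\sum f(n)k_x(n)$. In the first case $D_x=\overline S(x)$. In the second we call it $T_0(x)$.

Both kernels are nonnegative and supported in $[0,N]$. Their Mellin transforms satisfy $\widetilde k_x(\sigma+it)\ll x^\sigma\rho(t)$. For the first kernel this follows from $\widetilde k_x(s)=s^{-1}\int_x^{x+1}u^sdu$. For the second, use $\phi(v)\ll\min(v,1/v)$ and $\sigma\le49/50$, and integrate by parts at most twice, each time at a cost $O(V/|t|)$. By Mellin inversion,
$$D_x=\frac1{2\pi}\int F(\sigma+it)\widetilde k_x(\sigma+it)\,dt.$$
Let $g$ be the Gaussian density with mean $\Phi_1$ and variance $\Phi_2$. For $x\in\mathcal I(\ee)$,
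\begin{equation}\label{eqn: main term}
m_x:=\frac1{2\pi}\int\gamma(t)\widetilde k_x(\sigma+it)\,dt=\int g(v)e^{\sigma v}k_x(e^v)\,dv\gg\frac{x^\sigma}{\sqrt{\Phi_2}},
\end{equation}
as one sees from the range $x/4\le e^v\le x/2$.

\emph{The main term.} Let $M=R/G(\sigma)$, expanded as a finite Dirichlet polynomial, so that $M^\tau=R^\tau/G(\sigma+i\tau)$. The polynomials
$$E_x=\frac{D_xM^\flat}{m_x\zeta_y(\sigma)}-R^\flat$$
are short. By \eqref{eqn: flat},
$$E_x=\frac1{2\pi m_x}\iint\widehat P(\xi)\,R^\tau\,(Z-\gamma(t))\,\widetilde k_x(\sigma+it)\,dt\,d\xi.$$
Here $\Delta=\theta\sqrt{|\xi|}$, where $\theta=\kappa/\sqrt{K^3\ee\LL}\ll K^{-1/2}$, so the decay of $\widehat P$ absorbs the factor $e^{O(\Delta)}$. Apply Lemma~\ref{lem: maximal} with
$$J_{t,\xi}=\sqrt{\Phi_2}\,\rho(t)\widehat P(\xi)R^\tau(Z-\gamma(t)).$$
By \eqref{eqn: gaussian} we have $I\ll\sqrt\NN(h+\theta)$. Thus outside a set of measure $O(h^2+\theta^2)$ we have $R^\flat M^\flat\ne0$ and, for both kernels,
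\begin{equation}\label{eqn: close}
|D_x|\ge\tfrac34m_x\Gamma\quad\text{for all $x\in\mathcal I(\ee)$},\qquad\text{where }\Gamma=\zeta_y(\sigma)\Big|\frac{R^\flat}{M^\flat}\Big|.
\end{equation}
In particular $\overline S$ does not vanish in the window.

By \eqref{eqn: flat}, Minkowski's inequality and \eqref{eqn: euler moments} with $u=-2$,
$$\E|M^\flat|^2\ll\NN\zeta_y(\sigma)^2\lambda^Ce^{-2\Phi(\sigma)}.$$
Lemmas~\ref{lem: sieve} and~\ref{lem: lower} then show that, outside a further set of measure $O(W^{-5})$,
\begin{equation}\label{eqn: Gamma}
\Gamma\ge W^{-C-3}e^{\Phi(\sigma)}.
\end{equation}

\emph{The remainder in $T$.} We have $T-T_0=\sum_YB_Y$, over $Y=V,2V,4V,\dots$, where
$$B_Y(x)=\sum_{n\le N}f(n)\phi(n/x)\big(\eta(n/2xY)-\eta(n/xY)\big).$$
The coefficients of $B_Y(x)$ are $\ll Y^{\sigma-1}x^\sigma n^{-\sigma}$, and those of $xB_Y'(x)$ are $\ll Y^\sigma x^\sigma n^{-\sigma}$. Moreover
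$$\sup_{x_0\le x\le2x_0}B_Y(x)^{200}\ll\int_{x_0}^{2x_0}\big(B_Y^{200}+|B_Y|^{199}|xB_Y'|\big)\frac{dx}x.$$
By H\"older's inequality, Lemma~\ref{lem: moments} and \eqref{eqn: euler moments}, the $\mu$-mean of the right side is
$$\ll Y\lambda^C\big(Y^{-1/50}x_0^\sigma e^{\Phi(\sigma)}\big)^{200}.$$
So $|B_Y(x)|\le Y^{-1/200}x^\sigma e^{\Phi(\sigma)}$ throughout $[x_0,2x_0]$, except with probability $O(\lambda^CY^{-2})$. The window is covered by $O(W)$ such intervals. Outside a set of measure $O(W^{-5})$ we therefore have
$$T(x)-T_0(x)\ll W^{-C-5}x^\sigma e^{\Phi(\sigma)}\ll W^{-1}m_x\Gamma,$$
by \eqref{eqn: main term} and \eqref{eqn: Gamma}. With \eqref{eqn: close} this gives $|T(x)|\ge\frac12m_x\Gamma\gg W^{-C-4}$, which exceeds $N^{-1/100}$.

\emph{The exceptional set.} Its measure is $O(h^2+\theta^2+W^{-5})$. We check that each term is bounded after multiplication by $\ee\sqrt{\kappa\Phi_2}$. For $h^2$ this is \eqref{eqn: h}, and for $W^{-5}$ it is clear. By \eqref{eqn: cumulants},
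\[
\theta^2\ee\sqrt{\kappa\Phi_2}\ll\frac{\kappa^3}{K^3\ee\LL}+\frac{\kappa^{5/2}y}\LL\ll\frac{\log^{12}(e\ee\LL)}{\ee\LL}+1\ll1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: large}]
Regard $\Phi_1$ and $\Phi_2$ as functions of $\ee$. Both decrease, and $\Phi_1'=-\Phi_2$. Set $\ee_0=1/\LL$ and $\ee_{j+1}=\ee_j+\Phi_2(\ee_j)^{-1/2}$, for as long as $\ee_j\le12/25$. Then
$$\Phi_1(\ee_j)-\Phi_1(\ee_{j+1})\le\sqrt{\Phi_2(\ee_j)}.$$
The primes in $(\sqrt N,N]$ give $\Phi_1(\ee_0)\gg K\LL$, while $\Phi_1(12/25)\ll y^{1/50}$ by \eqref{eqn: cumulants}. So the windows $\mathcal I(\ee_j)$ cover $[x_1/2,N^{1/100}]$. Also $\ee_{j+1}\le2\ee_j$ by \eqref{eqn: h}. By Lemma~\ref{lem: window}, the total exceptional measure is
\[
\ll\sum_j\frac{\ee_{j+1}-\ee_j}{\ee_j\sqrt{\kappa(1/\ee_j)}}\ll\frac1{\sqrt K}\int_{1/\LL}^\infty\frac{d\ee}{\ee\log^2(e\ee\LL)}=\frac1{\sqrt K}.\qedhere
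\]
\end{proof}

\subsection{The tail of P\'olya's series}
Bounding this tail by moments is a familiar step, see for instance \cite{BGGK}. We use Heath-Brown's large sieve \cite[Corollary 2]{HB}: for every $\nu>0$ and all complex $a_n$,
\begin{equation}\label{eqn: HB}
\sum_{X<q\le2X}\Big|\sum_{n\le Z}a_n\chi_q(n)\Big|^2\ll_\nu(XZ)^\nu(X+Z)\sum_{n_1n_2\text{ a square}}|a_{n_1}a_{n_2}|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop: tail}]
Let $U_q(z,\beta)=\sum_{n\le z}\chi_q(n)e(n\beta)$. By partial summation it suffices to show that $U_q(z,\beta)\ll z^{0.9}$ for all $N\le z\le q$ and all $\beta$. Completing the sum gives $U_q(z,\beta)\ll\sqrt q\log q$, which settles $z\ge X^{3/5}$.

Let $Z\le z\le2Z$ with $N\le Z\le X^{3/5}$. With an error $O(Z^{0.89})$, we may restrict $z$ and $\beta$ to grids of spacing $Z^{0.89}$ and $Z^{-1.11}$. This leaves $O(Z^{1.22})$ pairs. For each of them, \eqref{eqn: HB} applied to $U_q^2$ gives $\sum_q|U_q(z,\beta)|^4\le X^{o(1)}(X+Z^2)Z^2$. So the number of $q$ with $|U_q|>Z^{0.9}$ at some grid point is at most
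$$X^{o(1)}(XZ^{-0.38}+Z^{1.62})\le X^{o(1)}(XN^{-0.38}+X^{0.972}).$$
Summing over dyadic $Z$ completes the proof.
\end{proof}

\subsection{Comments on the parameters}\label{sec: parameters}
The constants are chosen in the order $c_0$, $C$, $B$, $K$. The bias $\kappa(v)$ has to meet two demands. The probability of failure is about $\int\kappa(v)^{-1/2}dv/v$, and this must be small. The logarithm of the length of the resonator is about $\int\kappa(v)^2dv$, and this must be less than a small multiple of $\log X$. Growth of $\kappa$ towards small $v$ makes the first integral converge and costs only a constant factor in the second. At the largest primes, however, we need $\kappa\ge K$, and this forces $c$ to be small. The full question corresponds to $c=\frac12$, where a large $K$ is no longer affordable.

\section{Weighted sums: Proof of Theorem~\ref{thm: turan}}

\begin{proof}[Proof of Theorem~\ref{thm: turan}]
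Split initial intervals into dyadic blocks and apply \eqref{eqn: HB}. This gives
$$\sum_{X<q\le2X}\max_{z\le2Z}|S_q(z)|^2\le X^{1+o(1)}Z\qquad(Z\le X).$$
For $z\ge X$ we have the P\'olya--Vinogradov inequality. So there is $\delta=\delta(\ee)>0$ such that all but $O(X^{1-\delta})$ of the primes in Theorem~\ref{thm: main} satisfy $|S_q(z)|\le z^{1/2+\ee/2}$ for every $z\ge q^c$. For these primes, uniformly in $x$ and $\sigma\ge\frac12+\ee$,
$$\sum_{q^c<n\le x}\frac{\chi_q(n)}{n^\sigma}\ll_\ee q^{-c\ee/2}.$$
On the other hand $S_q(n)\ge1$ for $n\le q^c$, so partial summation gives $\sum_{n\le u}\chi_q(n)n^{-\sigma}\ge1$ for $1\le u\le q^c$. This proves the first claim.

For the second, $S_q(q-1)=0$ implies that for $0<z<1$,
$$\sum_{n<q}\chi_q(n)z^n=(1-z)\sum_{n<q}S_q(n)z^n\ge z(1-z)\big(1-q^2z^{q^c-1}\big).$$
The right side is positive when $z\le1-q^{-c/2}$ and $q$ is large.
\end{proof}

\end{document}
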